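\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {2ex \@plus.5ex}{-.5em}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\stC}{\mathsf C}
\newcommand{\stL}{\mathsf L}
\newcommand{\mmu}{\boldsymbol\mu}

\begin{document}
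\title{\textbf{N\'eron models of torsion bundles by counting}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Let $C_K$ be a smooth curve over a discretely valued field with algebraically closed residue field. Chiodo determined how much ramification is needed for the N\'eron model of $\Pic_{C_K}[r]$ to become finite, and how much for it to come from a twisted curve. We give an elementary proof of his theorem. It counts the $r$-torsion line bundles on $C_K$ by means of the intersection matrix of a regular model. This one count yields both the semistability of the model and the condition on the circuits of its dual graph. We use neither the semistable reduction theorem, nor the N\'eron model of the jacobian, nor any description of the monodromy.
\end{quote}

\section{Introduction}

\subsection{The finiteness of the N\'eron model of $\Pic_{C_K}[r]$.}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$. Fix a smooth curve $C_K$ of genus $g\ge2$ and an integer $r>2$ invertible in $k$. Chiodo \cite{Ch} proved the equivalence of two conditions.
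\begin{enumerate}
\item The N\'eron model of $G_K=\Pic_{C_K}[r]$ is finite.
\item The minimal regular model of $C_K$ is semistable, and $r$ divides the signed number of edges shared by any two circuits of its dual graph.
\end{enumerate}
His main theorem is a quantitative form of this criterion. It is stated over the stacks $S[d]$ obtained from $\Spec R$ by extracting a $d$th root of the closed point. When $G_K$ is tamely ramified, it describes the indices $d$ for which $C_K$ has semistable reduction, those for which the N\'eron model is finite, and those for which it is finite and represents the $r$-torsion on a twisted curve. They are the multiples of three integers
\[
m_1,\qquad m_2=m_1r/\gcd\{r,c\},\qquad m_3=m_1r/\gcd\{r,t\},
\]
where $c$ and $t$ are read off from the reduction over $S[m_1]$. We prove all of this in Theorem \ref{thm:main}.

\subsection{The existing proofs.}
Two arguments are given in \cite{Ch}. One computes the action of the automorphisms of a twisted curve on its Picard group. The other, which concerns the criterion, uses Raynaud's description \cite{Ra} of the N\'eron model of the jacobian. Mehidi \cite{Me} has extended the criterion to integers $r$ divisible by $\cha(k)$. The semistable case can also be extracted from Grothendieck's monodromy pairing \cite[IX]{SGA7}, or from the torsion of the logarithmic jacobian, studied by Holmes and Orecchia \cite{HO}.

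Each of these routes starts from a semistable model, so it needs a separate proof that (1) implies semistability. This is Raynaud's criterion. Its proof in \cite{De} and \cite{Ch} combines the semistable reduction theorem, the comparison between the reductions of a curve and of its jacobian, and Serre's rigidity lemma.

\subsection{The answer in terms of the intersection matrix.}
Take a regular model with normal crossings, semistable or not. Let $M$ be its intersection matrix, $b$ the first Betti number of its dual graph, and $\gamma$ the sum of the geometric genera of its components. Then
\[
\#\Pic(C_K)[r]=r^{2\gamma+b-1}\cdot\#\ker(M\bmod r),
\]
and condition (1) says that this number is $r^{2g}$. If the fibre is reduced, $-M$ is the Laplacian of the graph, and the condition on circuits follows at once. If it is not reduced and the model is minimal, the determinant of a triangular matrix shows that the number is less than $r^{2g}$.

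Besides standard facts on curves and their models, the count uses only Grothendieck's existence theorem for line bundles and the vanishing of the Brauer group of $K$. Twisted curves enter only for $m_3$, whose definition involves them.

\subsection{The origin of the ideas.}
Proving semistability by counting torsion line bundles is the method of Artin and Winters \cite{AW}, who take $r$ to be a large prime. The estimate that lets us take any $r>2$, Lemma \ref{lem:comb}, is a variant of Lorenzini's bounds on groups of components \cite{Lo89,Lo90}. The determinant in its proof is modelled on his product formula for trees. The positivity in the first step of that proof reflects the formula for the characteristic polynomial of the monodromy \cite{AC,Lo93}. Detecting reduced fibres by comparing Euler characteristics goes back to Saito \cite{Sa}; see also \cite[\S6]{St}.

Lemma \ref{lem:twisted} and the mechanism of its proof are Chiodo's \cite[\S3]{Ch08}, and the descent argument giving $m_1$ is classical \cite[\S10.4]{Liu}. We prove both here. Our contribution is the short direct proof of the estimate and the derivation of the theorem from the count.

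\subsection{Structure of the paper.}
Section \ref{sect:term} lists the definitions and the standard facts that we use. Section \ref{sect:count} contains the counts. Section \ref{sect:main} deduces the criterion, the theorem, and the analogue of the criterion for $r$th roots. Section \ref{sect:comb}, which is purely combinatorial, proves the estimate.

\section{Terminology}\label{sect:term}

\subsection{Context.}
As in \cite[\S2.1]{Ch}, the ring $R$ is complete and $k$ is algebraically closed. The curve $C_K$ is smooth, proper, and geometrically connected, of genus $g\ge2$. The positive integers $r$ and $d$ are always invertible in $k$; we assume $r>2$ only when we say so.

For a uniformiser $\pi$, put $R_d=R[\pi^{1/d}]$, with fraction field $K_d$. The fields $K_d$ are exactly the finite tame extensions of $K$. A finite \'etale $K$-scheme is \emph{split} if all its points are rational, and \emph{tamely ramified} if it splits over some $K_d$. The Brauer group of $K$ vanishes \cite[X, \S7]{Se}, so $\Pic_{C_K}(K)=\Pic(C_K)$. Hence $G_K=\Pic_{C_K}[r]$ is split if and only if $\#\Pic(C_K)[r]=r^{2g}$.

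\subsection{Graphs and nodal curves.}\label{sect:graphs}
Let $Z$ be a connected proper nodal curve over $k$. Its dual graph $\Gamma$ has vertex set $V$ and first Betti number $b$; loops and multiple edges are allowed. A vertex $v$ has a geometric genus $g_v$ and a valence $\nu_v$, in which loops count twice. A sum $\sum_{w\sim v}$ has $\nu_v$ terms, one for the far end $w$ of each half-edge at $v$. We put
\[
\gamma=\sum_v g_v,\qquad \chi_v=2g_v-2+\nu_v,\qquad\text{so that}\qquad \sum_v\chi_v=2\gamma+2b-2.
\]
The multidegree $\Pic Z\to\ZZ^V$ is onto. By normalisation, its kernel $\Pic^0Z$ is an extension of a product of jacobians of total dimension $\gamma$ by $(k^\times)^b$. Thus $\Pic^0Z$ is $r$-divisible and $\#\Pic(Z)[r]=r^{2\gamma+b}$.

Orient $\Gamma$. Write $\partial$ for the boundary map and $\delta$ for its transpose; a subscript $r$ denotes reduction modulo $r$. We view a circuit as a $1$-chain with coefficients $0,\pm1$. The signed number of edges shared by two circuits $\alpha,\beta$, possibly equal, is the scalar product $\langle\alpha,\beta\rangle=\sum_e\alpha_e\beta_e$. An edge, or the corresponding node, is \emph{nonseparating} if it lies on a circuit.

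The $b$ circuits determined by a spanning tree form a basis of $\ker\partial_r$. Summing along the paths of this tree shows that a $1$-chain modulo $r$ lies in $\im\delta_r$ if and only if it is orthogonal to every circuit.

\subsection{Regular models.}\label{sect:regular}
We refer to \cite[\S\S8.3, 9.1--9.3]{Liu}. The curve $C_K$ has a regular projective model $X$ whose special fibre has normal crossings; components may cross themselves. We apply the notation of \S\ref{sect:graphs} to $Z=(X_k)_{\rm red}$ and write
\[
X_k=D\sum_v n_vX_v,\qquad \gcd\{n_v\}=1.
\]
We identify $a\in\ZZ^V$ with the divisor $\sum a_vX_v$. The multidegree of $\Ocal(a)$ is $Ma$, where
\begin{equation}\label{eq:M}
(Ma)_v=\sum_{w\sim v}a_w-\kappa_va_v,\qquad Mn=0,
\end{equation}
and $\kappa_v=2\,\#\{\text{loops at }v\}-X_v^2$. Adjunction gives $2g-2=D\sum n_v(2g_v-2+\kappa_v)$, and $Mn=0$ gives $\sum n_v\kappa_v=\sum n_v\nu_v$. Therefore
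\begin{equation}\label{eq:genus}
2g-2=D\sum_v n_v\chi_v.
\end{equation}
Contracting a $(-1)$-curve of valence at most two preserves regularity and normal crossings. So we always assume that
\begin{equation}\label{eq:min}
\text{no vertex without loops has $g_v=0$, $\nu_v\le2$, and $\kappa_v=1$.}
\end{equation}
If $X_k$ is reduced, then $\kappa_v=\nu_v$ and $M=-\partial\delta$. In that case $X$ has no $(-1)$-curve: it is the minimal regular model, and it is semistable.

\subsection{Semistable curves.}\label{sect:ss}
Semistability is meant in the sense of Deligne and Mumford. A node of a semistable model has local equation $xy=\pi^\eta$, and $\eta$ is its \emph{thickness}. Suppose that $C_K$ has a semistable model. We use the following facts \cite[\S10.3]{Liu}. There is a unique stable model, and its formation commutes with base change. It is obtained from any semistable model by contracting chains of rational curves, and thicknesses add along each chain. The minimal regular model is semistable, and its graph is that of the stable model with each edge $e$ divided into $\eta_e$ edges.

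Let $c$ be the greatest common divisor of the numbers $\langle\alpha,\beta\rangle$ for the minimal regular model. Let $t$ be that of the thicknesses of the nonseparating nodes of the stable model. Both are $0$ if there are no circuits. On the graph of the stable model, $c$ is the greatest common divisor of the sums $\sum_e\eta_e\alpha_e\beta_e$. Hence $t$ divides $c$, and \emph{passing from $R$ to $R_j$ multiplies both $c$ and $t$ by $j$}.

\subsection{Twisted curves.}\label{sect:tw}
A \emph{twisted semistable reduction} of $C_K$ over $R$ is a proper flat Deligne--Mumford stack $\stC$ with the following properties \cite{AV}. Its coarse space is a semistable model, with which it agrees away from the nodes. At a node $e$ it is \'etale locally
\[
\big[\{z_+z_-=\pi^h\}/\mmu_{l_e}\big],\qquad \xi\cdot(z_+,z_-)=(\xi z_+,\xi^{-1}z_-),
\]
with $l_e$ invertible in $k$. The coarse space then has thickness $l_eh$ at $e$.

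The functor of $r$th roots of $\Ocal$ on $\stC$, with the scalar automorphisms removed, is an \'etale group scheme $P_\stC$ over $R$ with generic fibre $G_K$; for \'etaleness see \cite[\S3.1]{Ch08}. Its points over $R$ and $k$ are $\Pic(\stC)[r]$ and $\Pic(\stC_k)[r]$.

\subsection{N\'eron $d$-models.}\label{sect:neron}
The N\'eron model $N(T)$ of a finite \'etale $K$-scheme $T$ is obtained by replacing each rational point of $T$ by a copy of $\Spec R$. Indeed, a connected smooth $R$-scheme with nonempty special fibre has a section, so its generic fibre can only map to a rational point of $T$. Thus $N(T)$ is finite if and only if $T$ is split.

Put $S[d]=[\Spec R_d/\mmu_d]$. Objects over $S[d]$ are $\mmu_d$-equivariant objects over $R_d$. The \emph{N\'eron $d$-model} $N_d(T)$ is defined by the N\'eron mapping property for smooth representable stacks over $S[d]$. By uniqueness of extensions, $\mmu_d$ acts on $N(T_{K_d})$ and equivariant maps extend equivariantly. So $N_d(T)=[N(T_{K_d})/\mmu_d]$, and
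\begin{equation}\label{eq:split}
N_d(T)\text{ is finite}\iff T\text{ splits over }K_d.
\end{equation}
Likewise a stable model over $R_d$ is equivariant, because it is unique. So $C_K$ has semistable reduction on $S[d]$ if and only if it does over $R_d$.

\section{Counting $r$-torsion line bundles}\label{sect:count}

\subsection{Line bundles on a regular model.}
Let $X$ be as in \S\ref{sect:regular}.

\begin{lem}\label{lem:model}
We have $\#\Pic(X)[r]=r^{2\gamma+b}$. A line bundle on $X$ is an $r$th power if and only if its multidegree is divisible by $r$.
\end{lem}
\begin{proof}
Both assertions hold on $Z$, by \S\ref{sect:graphs}. So it suffices to show that $\Pic X\to\Pic Z$ is onto with uniquely $r$-divisible kernel.

Let $I$ be the ideal of $Z$, and let $Z_j$ be the subscheme defined by $I^j$. The exact sequence $0\to I^j/I^{j+1}\to\Ocal_{Z_{j+1}}^\times\to\Ocal_{Z_j}^\times\to1$ gives
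\[
H^0(\Ocal_{Z_j})^\times\to H^1(I^j/I^{j+1})\to\Pic Z_{j+1}\to\Pic Z_j\to0.
\]
The first group consists of the units of an artinian local ring with residue field $k$, so it is $r$-divisible. The second is a $k$-vector space. Hence $\Pic Z_{j+1}\to\Pic Z_j$ is onto with uniquely $r$-divisible kernel. The claim follows, since $\Pic X=\varprojlim\Pic Z_j$ by Grothendieck's existence theorem \cite[\S5.1]{EGA}.
\end{proof}

\subsection{Line bundles on the generic fibre.}
We pass from $X$ to $C_K$ by computing the order of one group in two ways.

\begin{pro}\label{pro:count}
We have $\#\Pic(C_K)[r]=r^{2\gamma+b-1}\cdot\#\ker M_r$.
\end{pro}
\begin{proof}
Let $H$ be the group of pairs $(L,a)\in\Pic X\times\ZZ^V$ with $L^{\otimes r}\cong\Ocal(a)$, modulo the pairs $(\Ocal(a),ra)$.

Since $X$ is regular, $\Pic X\to\Pic(C_K)$ is onto, and its kernel consists of the bundles $\Ocal(a)$. Since $H^0(\Ocal_{C_K})=K$, the bundle $\Ocal(a)$ is trivial exactly when $a\in\ZZ X_k$. So $(L,a)\mapsto L|_{C_K}$ maps $H$ onto $\Pic(C_K)[r]$, with kernel $\ZZ X_k/r\ZZ X_k$ of order $r$.

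On the other hand, by Lemma \ref{lem:model}, $(L,a)\mapsto a\bmod r$ maps $H$ onto $\ker M_r$, with kernel $\Pic(X)[r]$ of order $r^{2\gamma+b}$.
\end{proof}

\subsection{Line bundles on a twisted curve.}
The next lemma is needed only for $m_3$.

\begin{lem}\label{lem:twisted}
The scheme $P_\stC$ is finite if and only if $r$ divides $l_e$ for every nonseparating node $e$. In that case it is the N\'eron model of $G_K$.
\end{lem}
\begin{proof}
First, $P_\stC(R)\to G_K(K)$ is injective. Indeed, suppose that $\stL^{\otimes r}\cong\Ocal$ and that $\sigma$ trivialises $\stL$ on $C_K$. Then $\sigma^r\in K^\times$. As $\stC_k$ is reduced, the valuation of $\sigma^r$ is $r$ times the order of $\sigma$ along any component. After division by a power of $\pi$, the section $\sigma$ has no zeros or poles on the normal stack $\stC$, so it trivialises $\stL$.

By Hensel's lemma, $P_\stC$ is therefore the union of $G_K$ and of $\#P_\stC(k)$ disjoint open sections. It is finite exactly when $\#P_\stC(k)=r^{2g}$, and it is then the N\'eron model.

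Let $Z$ be the coarse space of $\stC_k$. Pullback identifies $\Pic Z$ with the group of line bundles on $\stC_k$ on whose fibres the stabilisers act trivially \cite[Thm.~10.3]{Al}. Let $e_+,e_-$ be the points over a node $e$ in the normalisation of $\stC_k$. The stabiliser acts on the fibres of $\Ocal(e_+-e_-)$ at these two points by the same faithful character. So this bundle glues to a line bundle $\stL_e$ on $\stC_k$, of multidegree $\partial e/l_e$. Every line bundle on $\stC_k$ is thus a pullback from $Z$ tensored with some $\bigotimes\stL_e^{\otimes q_e}$, and $s_e=q_e/l_e$ is well defined in $\QQ/\ZZ$. All integral multidegrees occur on $Z$, so the bundles of multidegree zero fit in an exact sequence
\[
0\to\Pic^0Z\to\Pic^0\stC_k\to\{s\in H_1(\Gamma,\QQ/\ZZ):l_es_e=0\text{ for all }e\}\to0.
\]
Since $\Pic^0Z$ is $r$-divisible, we get
\[
\#P_\stC(k)=r^{2\gamma+b}\cdot\#\{s\in\ker\partial_r:l_es_e=0\text{ for all }e\}.
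\]
Here $g=\gamma+b$. So this number is $r^{2g}$ exactly when every circuit belongs to the last set, that is, when $r$ divides $l_e$ for every edge $e$ lying on a circuit.
\end{proof}

\section{Finite N\'eron $d$-models}\label{sect:main}

\subsection{The finiteness criterion.}\label{sect:crit}
To bound $\ker M_r$, we compare its elements with the known solution $n$. For $a\in(\ZZ/r\ZZ)^V$, let $W(a)$ be the $1$-chain with coefficient $n_va_w-n_wa_v$ on an edge from $v$ to $w$; it is a discrete Wronskian. By \eqref{eq:M} we have the identity of integral linear forms
\begin{equation}\label{eq:green}
\sum_{w\sim v}(n_va_w-n_wa_v)=n_v(Ma)_v.
\end{equation}
The left side is $-(\partial W(a))_v$. So $W$ maps $\ker M_r$ to $\ker\partial_r$, and
\begin{equation}\label{eq:A}
\#\ker M_r\le r^b\cdot\#A,\qquad\text{where }A=\ker M_r\cap\ker W.
\end{equation}
The following estimate is proved in Section \ref{sect:comb}.

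\begin{lem}\label{lem:comb}
If $r>2$ is a prime power, then $\#A\le r^{1+\sum(n_v-1)\chi_v}$. The inequality is strict unless every $n_v$ equals $1$.
\end{lem}

\begin{pro}[{cf.\ \cite[Cor.~5.5.1]{Ch}}]\label{pro:crit}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If $C_K$ has semistable reduction, then $G_K$ is split if and only if $r$ divides $c$.
\item[\rm(b)] If $r>2$ and $G_K$ is split, then $C_K$ has semistable reduction.
\end{enumerate}
Hence, for $r>2$, the N\'eron model of $G_K$ is finite if and only if the minimal regular model is semistable and $r$ divides $c$.
\end{pro}
\begin{proof}
(a) Let $X$ be the minimal regular model, so that $M=-\partial\delta$ and $g=\gamma+b$. The map $\delta_r$ sends $\ker M_r$ onto $\ker\partial_r\cap\im\delta_r$, and its kernel consists of the $r$ constants. Proposition \ref{pro:count} becomes
\[
\#\Pic(C_K)[r]=r^{2\gamma+b}\cdot\#(\ker\partial_r\cap\im\delta_r).
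\]
This equals $r^{2g}$ exactly when every circuit lies in $\im\delta_r$. By \S\ref{sect:graphs}, this means that any two circuits are orthogonal modulo $r$.

(b) The integer $r$ is divisible by $4$ or by an odd prime. Replacing $r$ by that divisor, we may assume that it is a prime power. For $X$ as in \S\ref{sect:regular}, Proposition \ref{pro:count}, \eqref{eq:A}, Lemma \ref{lem:comb}, and \eqref{eq:genus} give
\[
r^{2g}\le r^{2\gamma+2b-1}\cdot\#A\le r^{2+\sum n_v\chi_v}=r^{2+(2g-2)/D}\le r^{2g}.
\]
Equality holds throughout, so every $n_v$ equals $1$ and $D=1$. Thus $X_k$ is reduced and $X$ is semistable.
\end{proof}

\begin{rem}
Applied over the splitting field of $G_K$, part (b) reproves the semistable reduction theorem for $C_K$.
\end{rem}

\subsection{The indices $m_1$, $m_2$, and $m_3$.}
The following statement comprises Theorem 5.1.1, formula (5.3.1), and Proposition 5.4.1 of \cite{Ch}.

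\begin{thm}\label{thm:main}
Suppose that $r>2$ and that $G_K$ is tamely ramified. There are positive integers $m_1\mid m_2\mid m_3\mid rm_1$, invertible in $k$, with the following properties.
\begin{enumerate}
\item The curve $C_K$ has semistable reduction on $S[d]$ exactly when $m_1\mid d$.
\item The model $N_d(G_K)$ is finite exactly when $m_2\mid d$.
\item The model $N_d(G_K)$ is finite and represents the $r$th roots of $\Ocal$ on some twisted semistable reduction of $C_K$ on $S[d]$ exactly when $m_3\mid d$.
\end{enumerate}
If $c$ and $t$ are the invariants of \S\ref{sect:ss} computed over $R_{m_1}$, then
\[
m_2=\frac{m_1r}{\gcd\{r,c\}},\qquad m_3=\frac{m_1r}{\gcd\{r,t\}}.
\]
If $C_K$ has semistable reduction over $R$, then tameness is automatic, and all of this holds with $m_1=1$ and without the hypothesis $r>2$.
\end{thm}
\begin{proof}
\emph{Point (1).} Consider the set of $d$ such that $C_K$ has semistable reduction over $R_d$. It is nonempty by tameness and Proposition \ref{pro:crit}(b), and it is closed under taking multiples invertible in $k$. It suffices to show that it is closed under greatest common divisors; its least element is then $m_1$.

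Let $d',d''$ belong to the set, with greatest common divisor $d_0$ and least common multiple $d_1$. Let $Y$ be the stable model over $R_{d_1}$. The group $\mmu_q=\Gal(K_{d_1}/K_{d_0})$, where $q=d_1/d_0$, acts on $Y$. It is generated by $\Gal(K_{d_1}/K_{d'})$ and $\Gal(K_{d_1}/K_{d''})$. These act trivially on $Y_k$, because $Y$ is a pullback both from $R_{d'}$ and from $R_{d''}$. So $\mmu_q$ acts trivially on $Y_k$.

Cover the projective $R_{d_1}$-scheme $Y$ by invariant affine open sets $\Spec B$. Decompose $B=\bigoplus_{i\in\ZZ/q\ZZ}B_i$ into eigenspaces, with $\varpi=\pi^{1/d_1}\in B_1$. The action on $B/\varpi B$ is trivial, so $B_i=\varpi B_{i-1}$ for $i\ne0$. Hence
\[
B=\bigoplus_{0\le i<q}\varpi^iB_0=B_0\otimes_{R_{d_0}}R_{d_1}.
\]
Thus $Y$ is the base change of $Y/\mmu_q$, which is therefore a stable model over $R_{d_0}$.

\emph{Point (2).} By \eqref{eq:split} and Proposition \ref{pro:crit}(b), finiteness of $N_d(G_K)$ forces $d=jm_1$ for some integer $j$. Over $R_{jm_1}$ the invariant $c$ becomes $jc$. By Proposition \ref{pro:crit}(a), $N_{jm_1}(G_K)$ is finite exactly when $r\mid jc$. This is the condition $m_2\mid d$.

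\emph{Point (3).} Suppose that $d$ has the stated property, and pull the twisted curve back to $R_d$. Its coarse space is semistable, so $d=jm_1$. By Lemma \ref{lem:twisted}, $r$ divides the thickness of each nonseparating node of the coarse space. The thickness of a nonseparating node of the stable model is a sum of such numbers. Hence $r\mid jt$, which is the condition $m_3\mid d$.

Conversely, let $d=jm_1$ with $r\mid jt$, and let $Y$ be the stable model over $R_d$. At a nonseparating node, the strict henselisation $B$ of $Y$ has equation $xy=\varpi^{rh}$, with $\varpi=\pi^{1/d}$. At each such node glue in the chart
\[
\big[\{z_+z_-=\varpi^h\}/\mmu_r\big],\qquad x=z_+^r,\quad y=z_-^r,
\]
which agrees with $Y$ away from the node. This gives a twisted curve $\stC$ over $R_d$.

The chart is canonical. Its cover is the normalisation of $B$ in the field obtained by adjoining $x^{1/r}$, or equivalently $y^{1/r}$. This field does not depend on the coordinates: $x$ and $y$ are determined by their divisors up to interchange and units, and units of $B$ are $r$th powers. Moreover, every $B$-automorphism of the cover lies in $\mmu_r$, so the chart is determined up to an isomorphism that is unique up to a unique $2$-isomorphism. Hence the action of $\mmu_d$ on $Y$ lifts to $\stC$, and $\stC$ descends to $S[d]$. By Lemma \ref{lem:twisted}, $P_\stC$ is finite and is the N\'eron model over $R_d$. This identification is equivariant, because it is so on the generic fibre.

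Finally, $t\mid c$ gives $m_2\mid m_3$, and the other divisibilities are clear from the formulae. The hypothesis $r>2$ entered only through Proposition \ref{pro:crit}(b), which is not needed if $C_K$ has semistable reduction over $R$. In that case $m_1=1$, and $G_K$ splits over $K_r$ by Proposition \ref{pro:crit}(a).
\end{proof}

\subsection{The torsor of $r$th roots.}
Let $F_K$ be a line bundle on $C_K$ of degree divisible by $r$, and let $F_K^{1/r}$ be the $G_K$-torsor of its $r$th roots.

\begin{cor}[{cf.\ \cite[Cor.~6.2.1]{Ch}}]
For $r>2$, the N\'eron model of $F_K^{1/r}$ is finite if and only if the minimal regular model $X$ is semistable, $r$ divides $c$, and $F_K$ has an extension to $X$ of multidegree divisible by $r$.
\end{cor}
\begin{proof}
The torsor is split exactly when $G_K$ is split and $F_K$ is an $r$th power in $\Pic(C_K)$. Proposition \ref{pro:crit} deals with the first condition. Since line bundles extend to $X$, the second says that some extension of $F_K$ is an $r$th power. Now apply Lemma \ref{lem:model}.
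\end{proof}

\section{The proof of the combinatorial lemma on multiplicities}\label{sect:comb}

\subsection{The estimate.}
We use only that $\Gamma$ is connected, that the positive integers $n_v$ have no common factor, and that \eqref{eq:M} and \eqref{eq:min} hold.

\begin{proof}[Proof of Lemma \ref{lem:comb}]
Let $r$ be a power of the prime $\ell$. For $q\ge2$, put $x_q=\sum_{v:\,q\mid n_v}\chi_v$. Euler's function satisfies $\sum_{q\mid n_v}\varphi(q)=n_v$, so
\begin{equation}\label{eq:euler}
\sum_v(n_v-1)\chi_v=\sum_{q\ge2}\varphi(q)\,x_q.
\end{equation}

\emph{Step 1: we have $x_q\ge0$, and $x_q>0$ if $q=\max n_v\ge2$.}
Let $U$ be a connected component of the subgraph induced on the vertices with $q\mid n_v$. It does not contain all the vertices, so some edge leaves $U$, say at $v$. Since $q$ divides $\sum_{w\sim v}n_w=\kappa_vn_v$, a second edge leaves $U$ at $v$. There are also at least $\#U-1$ edges inside $U$. Hence $\sum_{u\in U}\nu_u\ge2\,\#U$, and $\sum_{u\in U}\chi_u\ge0$. Summing over $U$ gives $x_q\ge0$.

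Suppose that $q=\max n_v$ and $\sum_{u\in U}\chi_u=0$. Then $U$ is a tree whose vertices have $g_u=0$ and $n_u=q$, and only the two edges at $v$ leave it. If $U\ne\{v\}$, it has a leaf $u\ne v$, and $\nu_u=\kappa_u=1$. If $U=\{v\}$, then $\nu_v=2$ and $0<\kappa_vq=\sum_{w\sim v}n_w<2q$, so $\kappa_v=1$. Both cases contradict \eqref{eq:min}.

\emph{Step 2: we have $\#A\le r\cdot\ell^{\,x_\ell+x_{\ell^2}+\cdots}$.}
Choose a spanning tree $T$, rooted at a vertex $o$ with $\ell\nmid n_o$. For $v\ne o$, let $v'$ be its parent and $\tau_v$ its valence in $T$. Set $a_o=0$, and consider the integral linear forms
\[
\lambda_v=n_va_{v'}-n_{v'}a_v\qquad(v\ne o)
\]
in the remaining variables. They form a triangular system with determinant $\pm\prod_{v\ne o}n_{v'}$. In this product each $n_v$ with $v\neq o$ has exponent $\tau_v-1$.

Replace each $\lambda_v$ by $\lambda_v-\sum_{w'=v}\lambda_w$. This substitution is unipotent, so it preserves the determinant. The new form is the sum of $n_va_w-n_wa_v$ over the neighbours $w$ of $v$ in $T$. If $\tau_v=\nu_v$, it equals $n_v(Ma)_v$ by \eqref{eq:green}, and in that case we divide it by $n_v$.

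We obtain a square integral system, with determinant $\Delta\ne0$, which is satisfied modulo $r$ by every $a\in A$ with $a_o=0$. For $v\ne o$, the exponent of $n_v$ in $\Delta$ is $\tau_v-2$ if $\tau_v=\nu_v$, and $\tau_v-1$ if $\tau_v<\nu_v$. In both cases it is at most $\nu_v-2\le\chi_v$. As $\ell\nmid n_o$, we get
\[
\ord_\ell\Delta\le\sum_v\chi_v\ord_\ell n_v=x_\ell+x_{\ell^2}+\cdots.
\]
By the Smith normal form, the system has at most $\ell^{\ord_\ell\Delta}$ solutions modulo $r$. The subgroup of $A$ defined by $a_o=0$ has index at most $r$, and the claim follows.

\emph{Step 3: conclusion.}
If $q\ge2$ is a power of $\ell$, then $\ell<r^{\varphi(q)}$, because either $\ell=2<r$ or $\varphi(q)\ge2$. For every other $q\ge2$ we have $1<r^{\varphi(q)}$. As the $x_q$ are nonnegative, Step 2 and \eqref{eq:euler} give
\[
\#A\le r\prod_{q\ge2}r^{\varphi(q)x_q}=r^{1+\sum(n_v-1)\chi_v},
\]
with strict inequality if some $x_q$ is positive. By Step 1, this is the case unless every $n_v$ equals $1$.
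\end{proof}

\begin{exa}[the case $r=2$]
The hypothesis $r>2$ is used only in Step 3, and it cannot be dropped. Take a star with all $g_v=0$, a centre with $(n_v,\kappa_v)=(2,g+1)$, and $2g+2$ leaves with $(n_v,\kappa_v)=(1,2)$. For $\cha(k)\ne2$, this is the graph of the ramified quadratic twist of a hyperelliptic curve with good reduction. Here $\#\ker M_2=2^{2g+1}$. By Proposition \ref{pro:count}, $\Pic_{C_K}[2]$ is split, although the minimal regular model is not semistable.
\end{exa}

\end{document}
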